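\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}

\title{Multi-scale quasi-periodic homogenisation and spectral completeness for high-contrast systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectrum of a high-contrast periodic medium is usually described through a two-scale limit operator or its quasi-periodic analogues. We show that for systems these operators are not enough: in an isotropic elastic composite they can all miss an interval of the limit spectrum. We construct a complete family of limit operators. They are attached to quasi-momenta that drift like polynomials in a fractional power of the period, and are determined by finite chains of cell problems. We treat systems of finite type, whose spaces of microscopic oscillations have finite-dimensional jumps, with no assumption on where or to what order the jumps occur. For these we prove a norm-resolvent estimate that is uniform over the Brillouin zone, spectral completeness with an algebraic rate, and convergent fractional power series for the band edges. For elastic composites one additional scale, the square root of the period, always suffices to describe the spectrum. For general systems the number of scales needed has no upper bound, and the rate can be slower than any prescribed power.
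\end{abstract}

\section{Introduction}

Time-harmonic waves in a periodic composite with strongly contrasting constituents are governed by
\begin{equation}\label{model}
-{\rm div}\big((a_1+\ep^2a_0)(\tfrac{x}{\ep})\nabla u\big)=\omega^2\rho(\tfrac{x}{\ep})\,u \qquad\text{in }\RR^d .
\end{equation}
Here $u$ has $m$ components, $\ep$ is the period and $\rho$ is the density. The `stiff' tensor $a_1$ is non-negative but degenerate, and $a_0$ supplies the missing ellipticity. At this critical contrast the microstructure resonates at frequencies of order one, and band gaps may open. The basic problem is to find limit operators that account for the whole spectrum as $\ep\to0$, and to estimate the error.

For scalar waves and a connected stiff phase the limit spectrum was found by R. Hempel and K. Lienau \cite{HeLi}, and by V. V. Zhikov \cite{Zh1,Zh2}, who identified it with the spectrum of the two-scale limit operator. General degenerate systems were proposed by V. P. Smyshlyaev \cite{Sm}, and their two-scale limits were derived in \cite{KaSm}. S. Cooper \cite{Co} showed that the two-scale limit is insufficient when the stiff phase consists of disjoint fibres. He introduced a quasi-periodic two-scale limit $A^{\rm hom}_\theta$ for each quasi-momentum $\theta$, and proved that its spectrum is part of the limit spectrum. Whether these operators exhaust the limit spectrum in the whole space was left open there.

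The difficulty lies in the space $V_\theta$ of $\theta$-quasi-periodic fields with zero stiff energy, which is discontinuous in $\theta$. Operator estimates for soft inclusions were obtained in \cite{ChCo}. The general theory of S. Cooper, I. V. Kamotski and V. P. Smyshlyaev \cite{CKS} gives two-scale approximations with error bounds when $V_\theta$ has an isolated discontinuity at which the stiff energy vanishes quadratically. Recently Cooper and Kamotski \cite{CK} treated a model of anisotropic fibres with a direction-dependent degeneracy that lies outside this framework. We know of no theory that allows an arbitrary set of discontinuities and an arbitrary order of vanishing.

In this article we give such a theory for systems in which the jumps of $V_\theta$ are finite-dimensional. The results are as follows.
\begin{enumerate}
\item Each polynomial path of quasi-momenta $\theta=\gamma(\ep^{1/N})$ has a limit operator, given by a chain of $N$ cell problems. The case $N=1$ is the quasi-periodic two-scale limit. For a suitable $N$ these operators approximate the resolvent uniformly in $\theta$, with an error $O(\ep^\alpha)$ for some $\alpha>0$ (Theorem \ref{t:hom}).
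\item Their spectra make up the whole limit spectrum. Every band edge with a finite limit is a convergent power series in a root of $\ep$, and the number of states in any interval has power-logarithmic asymptotics (Theorem \ref{t:spec}).
\item For scalar media with a Lipschitz stiff phase the quasi-periodic two-scale limits are complete, as expected in \cite{Co}. For elasticity this is false, and completeness is restored by the single additional scale $\ep^{1/2}$ (Theorem \ref{t:el}).
\item No simpler general statement holds. Every proper, centrally symmetric algebraic subset of the three-dimensional Brillouin zone is the set of discontinuities for some two-component system. Within this class $N$ has no upper bound and $\alpha$ has no positive lower bound (Theorem \ref{t:univ}).
\end{enumerate}

The proofs rest on an exact formula in which the singular dependence of the resolvent on $(\theta,\ep)$ is carried by one finite matrix. The possible limits of that matrix are then controlled by subanalytic geometry. Several ingredients have precedents. The reduction to a matrix is of the kind used in \cite{BiSu,CKS}, the cell problems are Jordan chains of an operator pencil, and subanalytic sets were applied to Bloch theory in \cite{GeNi}. Bending of stiff fibres is a known source of second-gradient energies \cite{PiSe}. Our last example follows the idea of synthesising linear constraints by networks, cf.\ \cite{AlSeDe,CaSe}, and algebraic sets of zero-energy quasi-momenta are familiar for periodic frameworks \cite{OwPo}.

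\subsection*{Notations}
We write $\square=[0,1)^d$, identified with the torus, and $\square^*=[-\pi,\pi]^d$. The space of periodic $H^1$ functions with values in $\CC^m$ is denoted by $H$. The space $L$ is $L^2(\square;\CC^m)$ with the weight $\rho$. For a sesquilinear form $b$ we put $b[u]=b(u,u)$. `Analytic' means real-analytic, in the operator norm for operator-valued maps. Eigenvalues are listed in increasing order with multiplicity, and the $n$-th eigenvalue is $+\infty$ if the space has dimension less than $n$. A periodic Lipschitz set is an open subset of the torus which locally lies on one side of a Lipschitz graph.

Sets $S_\ep\subset\RR$ converge to $S$ if every point of $S$ is a limit of points of $S_\ep$, and every accumulation point of such points, as $\ep\to0$, belongs to $S$.

\section{Drifting quasi-momenta}

\subsection{Motivation}
Let $a_0$, $a_1$ be bounded, measurable, periodic fields of non-negative Hermitian operators on $\CC^{m\times d}$. Let $\rho$ be a periodic function that is bounded above and below by positive constants. For $\theta\in\RR^d$ and $u\in H$ we set
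\[
\nabla_\theta u=\nabla u+\ii\,u\otimes\theta,\qquad T_\theta u=\sqrt{a_1}\,\nabla_\theta u,\qquad b_\theta[u]=\int_\square a_0\nabla_\theta u\cdot\overline{\nabla_\theta u},\qquad V_\theta=\ker T_\theta\subset H .
\]
Throughout we assume that, for some $c_0>0$ and $\theta=0$,
\begin{equation}\label{garding}
\|T_\theta u\|^2+b_\theta[u]+\|u\|_L^2\ge c_0\|u\|_H^2,\qquad u\in H .
\end{equation}
The same inequality then holds, with another constant, for $\theta$ in any bounded set.

Let $A_\ep$ be the self-adjoint operator associated with \eqref{model}, with spectral parameter $\lambda=\omega^2$. By rescaling and the Floquet--Bloch transform \cite{Ku}, it is unitarily equivalent to the direct integral over $\square^*$ of the operators $A_\ep(\theta)$ in $L$ generated by the forms
\[
\ep^{-2}\|T_\theta u\|^2+b_\theta[u],\qquad u\in H .
\]
The resolvent $R_\ep(\theta)=(A_\ep(\theta)+1)^{-1}$ is compact. The eigenvalues $\lambda_n(\theta,\ep)$ of $A_\ep(\theta)$ are continuous and $2\pi\ZZ^d$-periodic in $\theta$. The spectrum $\sigma(A_\ep)$ is the union of the bands $[\lambda_n^-(\ep),\lambda_n^+(\ep)]$, where
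\[
\lambda_n^-(\ep)=\inf_\theta\lambda_n(\theta,\ep),\qquad \lambda_n^+(\ep)=\sup_\theta\lambda_n(\theta,\ep).
\]
We use the same notation at $\ep=0$, where $\lambda_n(\theta,0)$ denotes the $n$-th eigenvalue of the form $b_\theta$ on $V_\theta$.

As a set, the limit spectrum can be found with no further hypotheses. The argument is the monotonicity argument of \cite{HeLi}.

\begin{proposition}\label{p:set}
As $\ep\downarrow0$ one has $\lambda_n^\pm(\ep)\uparrow\lambda_n^\pm(0)$, and $\sigma(A_\ep)$ converges to
\[
\Sigma:=\RR\cap\bigcup_{n\ge1}\,[\lambda_n^-(0),\lambda_n^+(0)] .
\]
\end{proposition}
\begin{proof}
By the min-max principle, $\lambda_n(\theta,\ep)$ increases as $\ep$ decreases and does not exceed $\lambda_n(\theta,0)$. Suppose its limit is finite. Then the first $n$ orthonormal eigenfunctions are bounded in $H$. Along a subsequence they converge weakly to elements of $V_\theta$ that are orthonormal in $L$. On the span of these elements the Rayleigh quotient of $b_\theta$ is at most the limit. Hence $\lambda_n(\theta,\ep)\uparrow\lambda_n(\theta,0)$ in all cases.

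The assertion for $\lambda_n^+$ follows by interchanging two suprema. The assertion for $\lambda_n^-$ follows because the sets $\{\theta\in\square^*:\lambda_n(\theta,\ep)\le s\}$ are compact and nested. Finally $\lambda_n^-(\ep)\ge\lambda_n^-(1)\to\infty$ as $n\to\infty$, so only finitely many bands meet a given bounded interval.
\end{proof}

The proposition gives no rate, and it does not say which waves fill the bands. The functions $\lambda_n(\cdot,0)$ jump where $V_\theta$ does. The values that they skip belong to waves whose quasi-momentum approaches a jump as $\ep\to0$, at a speed that depends on the system.

\subsection{Definition of the limit operators}
An \emph{arc of order $N\ge1$} is a polynomial $\gamma(t)=\theta_0+t\theta_1+\dots+t^N\theta_N$, $\theta_j\in\RR^d$, together with the integer $N$. It represents the regime $\theta=\gamma(t)$, $\ep=t^N$. We have
\[
T_{\gamma(t)}=\sum_{j=0}^Nt^jT^{(j)},\qquad T^{(0)}=T_{\theta_0},\qquad T^{(j)}u=\ii\sqrt{a_1}\,u\otimes\theta_j\quad(j\ge1).
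\]

\begin{definition}
The space $V_\gamma$ consists of those $u_0\in H$ for which there exist $u_1,\dots,u_N\in H$ satisfying
\begin{equation}\label{chain}
\sum_{j=0}^lT^{(j)}u_{l-j}=0,\qquad 0\le l<N .
\end{equation}
For $u_0\in V_\gamma$ we put
\[
h_\gamma[u_0]=\inf\Big\|\sum_{j=0}^NT^{(j)}u_{N-j}\Big\|^2,
\]
where the infimum is over all such chains.
\end{definition}

Under the hypothesis of the next section, $h_\gamma+b_{\theta_0}$ is a closed form on $V_\gamma$. We denote by $A_\gamma$ the operator it generates in the $L$-closure of $V_\gamma$. We write $R_\gamma$ for $(A_\gamma+1)^{-1}$, extended by zero to the orthogonal complement of that closure.

For the \emph{straight} arc $\theta+t\xi$ of order $j$ we write $V^{(j)}_{\theta,\xi}$ and $A^{(j)}_{\theta,\xi}$. This arc describes $\theta$-quasi-periodic oscillations with wave number $\ep^{1/j}\xi$ on the scale of the cell. The spaces $V^{(j)}_{\theta,\xi}$ decrease with $j$.

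\begin{definition}
The \emph{depth} of the system is the least $J\ge1$ such that $V^{(j)}_{\theta,\xi}=V^{(J+1)}_{\theta,\xi}$ for all $j>J$ and all $\theta,\xi\in\RR^d$.
\end{definition}

\subsection{On the relation with quasi-periodic two-scale convergence}\label{s:rel}
For the arc $\theta+t\xi$ of order one, $V_\gamma=V_\theta$ and
\begin{equation}\label{orderone}
h_\gamma[u]=\inf_{v\in H}\|T_\theta v+\ii\sqrt{a_1}\,u\otimes\xi\|^2 ,
\end{equation}
which is the usual cell problem. Take $f\in L$ and $\phi(x)=\int\hat\phi(\xi)e^{\ii\xi\cdot x}\,{\rm d}\xi$ with $\hat\phi\in C_0^\infty(\RR^d)$. The operator $(A_\ep+1)^{-1}$ maps $e^{\ii\theta\cdot x/\ep}\phi(x)f(\frac x\ep)$ to
\[
e^{\ii\theta\cdot x/\ep}\int\hat\phi(\xi)e^{\ii\xi\cdot x}\big(R_\ep(\theta+\ep\xi)f\big)(\tfrac x\ep)\,{\rm d}\xi .
\]
By Theorem \ref{t:hom}(i) below, the $\theta$-quasi-periodic two-scale limit $A^{\rm hom}_\theta$ is therefore the Fourier multiplier with symbol $A^{(1)}_{\theta,\xi}$. Its spectrum is the closure of $\bigcup_\xi\sigma(A^{(1)}_{\theta,\xi})$.

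\section{Problem formulation and homogenisation}

\begin{definition}\label{d:ft}
The system is of \emph{finite type} if the following hold for each $\theta_0\in\RR^d$.
\begin{enumerate}
\item The range of $T_{\theta_0}$ is closed.
\item Near $\theta_0$ there is an analytic family $P_\theta$ of bounded operators from some Hilbert space into $H$, such that $T_\theta P_\theta=0$ and the range of $P_{\theta_0}$ has finite codimension in $V_{\theta_0}$.
\end{enumerate}
\end{definition}

The first condition is the key assumption of \cite{KaSm}, imposed at every quasi-momentum. The second says that all but finitely many microscopic oscillations persist when $\theta$ varies.

\begin{lemma}\label{l:crit}
Let $H_0\subset H$ be a closed subspace on which every $T_\theta$ vanishes, and suppose that
\begin{equation}\label{crit}
\dist_H(u,H_0)\le C\big(\|T_0u\|+\|u\|_L\big),\qquad u\in H .
\end{equation}
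Then the system is of finite type.
\end{lemma}
\begin{proof}
On the orthogonal complement of $H_0$ we have $\|u\|_H\le C_\theta(\|T_\theta u\|+\|u\|_L)$. Since $H$ is compactly embedded in $L$, the restriction of $T_\theta$ to this complement has closed range and a finite-dimensional kernel. We take $P_\theta$ to be the inclusion of $H_0$.
\end{proof}

We speak of a \emph{scalar composite} if $m=1$ and $a_1$ is uniformly elliptic on a periodic Lipschitz set $Q_1$ and zero elsewhere. We speak of an \emph{elastic composite} if $m=d$ and $a_1$ is instead a uniformly positive elasticity tensor on $Q_1$. No connectivity is assumed. In both cases \eqref{crit} holds with $H_0=\{u:u=0\text{ on }Q_1\}$, by Sobolev extension and, for elasticity, Korn's inequality. The fibre models of \cite{Co} are scalar composites.

Our main results are the following two theorems.

\begin{theorem}\label{t:hom}
Let the system be of finite type.
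\begin{enumerate}
\item[(i)] For each arc $\gamma$ of order $N$, the space $V_\gamma$ is closed in $H$ and has finite codimension in $V_{\gamma(0)}$, and $h_\gamma$ is a bounded form of finite rank on it. Moreover $\|R_{t^N}(\gamma(t))-R_\gamma\|_{L\to L}\to0$ as $t\downarrow0$.
\item[(ii)] There exist an integer $N_0$ and constants $\alpha,C>0$ with the following properties for all $0<\ep\le\frac12$. For each $\theta\in\square^*$ there is an arc $\gamma$ of order $N_0$ such that
\begin{equation}\label{est}
|\theta-\gamma(0)|+\|R_\ep(\theta)-R_\gamma\|_{L\to L}\le C\ep^\alpha .
\end{equation}
Conversely, for each arc $\gamma$ of any order with $\gamma(0)\in\square^*$, the inequality \eqref{est} holds for some $\theta\in\RR^d$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:spec}
Let the system be of finite type.
\begin{enumerate}
\item[(i)] The limit spectrum $\Sigma$ is the union of the sets $\sigma(A_\gamma)$ over all arcs of order $N_0$. For all $n$ and $0<\ep\le\frac12$,
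\[
\big|(1+\lambda_n^\pm(\ep))^{-1}-(1+\lambda_n^\pm(0))^{-1}\big|\le C\ep^\alpha .
\]
\item[(ii)] The depth $J$ is finite, and
\[
\Sigma=\overline{\bigcup_{1\le j\le J}\ \bigcup_{\theta,\xi\in\RR^d}\sigma\big(A^{(j)}_{\theta,\xi}\big)} .
\]
\item[(iii)] Each band edge $\lambda_n^\pm(\ep)$ with a finite limit is, for small $\ep$, a convergent power series in a root of $\ep$.
\item[(iv)] For a bounded interval $I$, let
\[
\mathcal N_\ep(I)=(2\pi)^{-d}\sum_n\big|\{\theta\in\square^*:\lambda_n(\theta,\ep)\in I\}\big|
\]
be the number of states per cell. Either $\mathcal N_\ep(I)=0$ for all small $\ep$, or $\mathcal N_\ep(I)\sim c\,\ep^r|\log\ep|^q$ with $c>0$, a rational $r\ge0$ and an integer $q\ge0$.
\end{enumerate}
\end{theorem}

For classical composites the depth can be bounded explicitly.

\begin{theorem}\label{t:el}
\begin{enumerate}
\item[(i)] Every scalar composite has depth one, so that $\Sigma=\overline{\bigcup_\theta\sigma(A_\theta^{\rm hom})}$. Every elastic composite has depth at most two.
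\item[(ii)] There is a planar elastic composite, with isotropic phases and piecewise constant density, for which $\Sigma$ contains an open interval that is disjoint from $\sigma(A_\theta^{\rm hom})$ for every $\theta$.
\end{enumerate}
\end{theorem}

For general systems no such bound exists.

\begin{theorem}\label{t:univ}
Let $d=3$ and $m=2$. The following occur for systems of finite type with real, piecewise constant coefficients.
\begin{enumerate}
\item[(i)] For every non-zero trigonometric polynomial $\Phi(\theta)=\sum_lc_le^{\ii n_l\cdot\theta}$ with $c_l\in\RR$ and $n_l\in\ZZ^3$, there is a system for which $V_\theta$ is discontinuous exactly on $\{\Phi=0\}$.
\item[(ii)] For every integer $k\ge1$ there is a system with both of the following properties. An open interval in $\Sigma$ is disjoint from $\sigma(A_\gamma)$ for all arcs of order less than $2k$. For small $\ep$ there are bounded points $\lambda_\ep\in\sigma(A_\ep)$ with $\dist(\lambda_\ep,\Sigma)\ge c\,\ep^{1/k}$, where $c>0$.
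\end{enumerate}
\end{theorem}

\begin{remark}
Theorems \ref{t:hom} and \ref{t:spec} do not give the best exponent $\alpha$ for a particular system, and do not replace the estimates of \cite{CKS} where those apply. They also exclude infinite-dimensional jumps, which occur for highly anisotropic fibres. For such media we obtain only Proposition \ref{p:set}.
\end{remark}

\section{Proof of the homogenisation theorem}

\subsection{Technical preliminaries}
We call a set or a map \emph{definable} if it is globally subanalytic. This class contains the semialgebraic sets and the restrictions to compact boxes of maps that are analytic near them. It is closed under finite Boolean operations, products and projections. Hence it is also closed under composition, closure, and taking suprema, infima or distances \cite{DrMi}. We use three further facts.
\begin{enumerate}
\item[(S1)] From a definable family of non-empty sets one can choose a point in each set, definably in the parameter \cite{DrMi}.
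\item[(S2)] Let $f:Z\times(0,t_0]\to\RR$ be bounded and definable. There is an integer $N$ such that, for each $z\in Z$, the function $t\mapsto f(z,t^N)$ is given for small $t>0$ by a convergent power series. Those series which are not identically zero vanish at $t=0$ to an order bounded independently of $z$. This is Puiseux's theorem with parameters \cite{Pa,LiRo}.
\item[(S3)] The Lebesgue measure of the members of a definable family of bounded sets is a polynomial in definable functions of the parameter and their logarithms \cite{CoLiRo}.
\end{enumerate}

From now on the system is of finite type.

\begin{lemma}\label{l:normal}
Each $\theta_0$ has a neighbourhood $U$ with the following property. There are a Hilbert space $X=X_0\oplus X_1\oplus\CC^p$ and analytic families, indexed by $\theta\in U$, of isomorphisms $E_\theta:X\to H$, positive invertible operators $G_\theta$ on $X_1$, and non-negative Hermitian $p\times p$ matrices $K(\theta)$, such that
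\begin{equation}\label{normal}
\|T_\theta E_\theta(v,w,\zeta)\|^2=\langle G_\theta w,w\rangle+K(\theta)\zeta\cdot\bar\zeta .
\end{equation}
\end{lemma}
\begin{proof}
The range of $P_{\theta_0}$ is closed, being an operator range of finite codimension in $V_{\theta_0}$. Let $X_0=(\ker P_{\theta_0})^\perp$, and identify $\CC^p$ with a complement of this range in $V_{\theta_0}$. Let $X_1$ be the orthogonal complement of $V_{\theta_0}$ in $H$, and let $G_\theta$ be the compression of $T_\theta^*T_\theta$ to $X_1$. Since $T_{\theta_0}$ has closed range, $G_\theta$ is invertible near $\theta_0$.

For $\zeta\in\CC^p$ there is then a unique $w_\theta\zeta\in X_1$ such that $T_\theta(\zeta+w_\theta\zeta)$ is orthogonal to $T_\theta X_1$. The map $w_\theta$ is analytic in $\theta$ and $w_{\theta_0}=0$. Put
\[
E_\theta(v,w,\zeta)=P_\theta v+w+\zeta+w_\theta\zeta,\qquad K(\theta)\zeta\cdot\bar\zeta=\|T_\theta(\zeta+w_\theta\zeta)\|^2 .
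\]
The operator $E_\theta$ is invertible at $\theta_0$, hence nearby. The identity \eqref{normal} is Pythagoras' theorem.
\end{proof}

We now separate the singular part of the resolvent. By \eqref{garding}, after shrinking $U$ and multiplying $E_\theta$ by a constant, we can write
\begin{equation}\label{Ddef}
\|T_\theta E_\theta\psi\|^2+b_\theta[E_\theta\psi]+\|E_\theta\psi\|_L^2=\langle(I+D_\theta)\psi,\psi\rangle,\qquad\psi\in X,
\end{equation}
where $D_\theta\ge0$ is analytic. Let $F_\theta$ denote $E_\theta$ regarded as a compact operator from $X$ to $L$. Put $\delta=\ep^2/(1-\ep^2)$, so that $\ep^{-2}=1+\delta^{-1}$. For $\theta\in U$, $0\le\ep\le\frac12$ and a Hermitian $p\times p$ matrix $\Xi$ with $0\le\Xi\le I$, define
\begin{equation}\label{Rdef}
\Gamma=I\oplus\delta(\delta+G_\theta)^{-1}\oplus\Xi,\qquad \R(\theta,\ep,\Xi)=F_\theta\,\Gamma(I+D_\theta\Gamma)^{-1}F_\theta^* .
\end{equation}

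\begin{lemma}\label{l:res}
The map $\R$ is analytic in a neighbourhood of this parameter set, including $\ep=0$, and its values are compact self-adjoint operators. For $\ep>0$,
\begin{equation}\label{exact}
R_\ep(\theta)=\R\big(\theta,\ep,\Xi_\ep(\theta)\big),\qquad \Xi_\ep(\theta):=\delta\big(\delta+K(\theta)\big)^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
The operator $D_\theta\Gamma$ has the same non-zero spectrum as $\Gamma^{1/2}D_\theta\Gamma^{1/2}\ge0$. Hence $I+D_\theta\Gamma$ is invertible on the parameter set and near it, which gives analyticity. Self-adjointness follows from $\Gamma(I+D_\theta\Gamma)^{-1}=(I+\Gamma D_\theta)^{-1}\Gamma$.

Now let $\ep>0$ and $\Xi=\Xi_\ep(\theta)$. By \eqref{normal} and \eqref{Ddef}, the form of $A_\ep(\theta)+1$ is represented on $X$ by
\[
\delta^{-1}\big(0\oplus G_\theta\oplus K(\theta)\big)+I+D_\theta=\Gamma^{-1}+D_\theta .
\]
The inverse of this operator is $\Gamma(I+D_\theta\Gamma)^{-1}$.
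\end{proof}

We shall also need that changes of $\theta$ by $o(\ep)$ are invisible:
\begin{equation}\label{lip}
\|R_\ep(\theta)-R_\ep(\theta')\|\le C\ep^{-1}|\theta-\theta'|\qquad\text{if }|\theta-\theta'|\le\ep\le1 .
\end{equation}
Indeed, the square roots of the forms of $A_\ep(\theta)+1$ and $A_\ep(\theta')+1$ differ by at most $C\ep^{-1}|\theta-\theta'|\,\|u\|_L$. The two forms are thus comparable within a factor $1+C\ep^{-1}|\theta-\theta'|$. So are the two resolvents, whose norms are at most one.

\subsection{Proof of Theorem \ref{t:hom}(i)}
Let $\gamma(0)\in U$. By Rellich's theorem \cite[Chapter II, \S6]{Ka}, the matrix $K(\gamma(t))$ has an orthonormal basis of eigenvectors $e_i(t)$ and eigenvalues $\kappa_i(t)$, all analytic near $t=0$. The eigenvalues are non-negative for both signs of $t$, so
\begin{equation}\label{rellich}
\kappa_i(t)=k_it^{2r_i}\big(1+O(t)\big),\qquad k_i>0,\quad r_i\in\{0,1,2,\dots\}\cup\{\infty\},
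\end{equation}
where $r_i=\infty$ means that $\kappa_i\equiv0$. Write $u\in H$ as $u=E_{\gamma(0)}(v,w,\sum_i\zeta_ie_i(0))$. We claim that
\begin{equation}\label{hexplicit}
V_\gamma=\{u:\ w=0,\ \ \zeta_i=0\text{ whenever }r_i<N\},\qquad h_\gamma[u]=\sum_{r_i=N}k_i|\zeta_i|^2 .
\end{equation}

The chains in \eqref{chain} are exactly the first $N+1$ Taylor coefficients of the analytic curves $u(t)\in H$ with $T_{\gamma(t)}u(t)=O(t^N)$. Hence $h_\gamma[u]$ is the infimum of $\lim_{t\to0}t^{-2N}\|T_{\gamma(t)}u(t)\|^2$ over such curves with $u(0)=u$. Writing $u(t)=E_{\gamma(t)}(v(t),w(t),\sum_i\zeta_i(t)e_i(t))$, we have
\[
t^{-2N}\|T_{\gamma(t)}u(t)\|^2=t^{-2N}\langle G_{\gamma(t)}w(t),w(t)\rangle+\sum_it^{-2N}\kappa_i(t)|\zeta_i(t)|^2 .
\]
If this is bounded, then $w(0)=0$ and $\zeta_i(0)=0$ for $r_i<N$, and its limit is at least $\sum_{r_i=N}k_i|\zeta_i(0)|^2$. Conversely, under these conditions the bound is attained by taking $w\equiv0$ and keeping $v$ and $\zeta_i$ constant. This proves \eqref{hexplicit}, and with it the assertions about $V_\gamma$ and $h_\gamma$.

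With $\ep=t^N$ we have $\delta\sim t^{2N}$. Therefore $\Xi_\ep(\gamma(t))$ converges to the matrix $\Xi_\gamma$ given by
\begin{equation}\label{Xigamma}
\Xi_\gamma e_i(0)=\begin{cases}0,&r_i<N,\\ (1+k_i)^{-1}e_i(0),&r_i=N,\\ e_i(0),&r_i>N.\end{cases}
\end{equation}
By Lemma \ref{l:res}, $R_{t^N}(\gamma(t))\to\R(\gamma(0),0,\Xi_\gamma)$ in norm.

It remains to identify this limit. We drop the subscript $\gamma(0)$. The operator $\Gamma=I\oplus0\oplus\Xi_\gamma$ has the closed range $E^{-1}V_\gamma$. On this range its inverse represents the form $\|\psi\|^2+h_\gamma[E\psi]$. For $f\in L$, put $\varphi=(I+D\Gamma)^{-1}F^*f$ and $\psi=\Gamma\varphi$, so that $\varphi+D\psi=F^*f$. Pairing this equation with $\psi'\in E^{-1}V_\gamma$ gives
\[
h_\gamma(E\psi,E\psi')+\langle(I+D)\psi,\psi'\rangle=(f,E\psi')_L .
\]
Since $T$ vanishes on $V_\gamma$, \eqref{Ddef} shows that this is the equation $E\psi=R_\gamma f$. Thus
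\begin{equation}\label{ident}
R_\gamma=\R(\gamma(0),0,\Xi_\gamma).
\end{equation}
\hfill$\square$

\subsection{Proof of Theorem \ref{t:hom}(ii)}
Cover $[-4,4]^d$ by finitely many closed boxes, each contained in a neighbourhood $U$ as above. Fix one such box $B$ and put
\[
\Sc_\ep=\{(\theta,\Xi_\ep(\theta)):\theta\in B\},\qquad 0<\ep\le\tfrac12 .
\]
This is a definable family of compact sets, all contained in $B\times\{0\le\Xi\le I\}$. Let $\Sc_0$ be the set of its accumulation points as $\ep\to0$. The set $\Sc_0$ is compact and definable.

We first estimate the Hausdorff distance between $\Sc_\ep$ and $\Sc_0$. By compactness, $\sup_{z\in\Sc_\ep}\dist(z,\Sc_0)\to0$. For fixed $z\in\Sc_0$, the function $\ep\mapsto\dist(z,\Sc_\ep)$ has a limit by (S2), and this limit is zero by the definition of $\Sc_0$. These functions are 1-Lipschitz in $z$, so the convergence is uniform on $\Sc_0$. The Hausdorff distance is thus a bounded definable function of $\ep$ which tends to zero. By (S2) it is at most $C\ep^\alpha$ for some $\alpha\in(0,1]$.

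The map $\R$ is Lipschitz on the compact convex set $B\times[0,\frac12]\times\{0\le\Xi\le I\}$. Hence \eqref{exact} gives
\begin{equation}\label{est0}
|\theta-\theta_0|+\|R_\ep(\theta)-\R(\theta_0,0,\Xi_0)\|\le C\ep^\alpha
\end{equation}
in both directions: for each $\theta\in B$ with some $(\theta_0,\Xi_0)\in\Sc_0$, and for each $(\theta_0,\Xi_0)\in\Sc_0$ with some $\theta\in B$.

Next we show that each point of $\Sc_0$ comes from an arc of one fixed order. For $z=(\theta_0,\Xi_0)\in\Sc_0$, use (S1) to choose definably a point of $\Sc_\ep$ nearest to $z$, and let $\vartheta(z,\ep)$ be its first component. By (S2) there is $N$, independent of $z$, such that $\vartheta(z,t^N)$ is a convergent power series in $t$. Let $\gamma$ be its Taylor polynomial of degree $N$, regarded as an arc of order $N$. Then $\gamma(0)=\theta_0$ and $|\gamma(t)-\vartheta(z,t^N)|=o(t^N)$. By part (i), \eqref{lip} and \eqref{exact},
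\[
R_\gamma=\lim_{\ep\to0}R_\ep(\vartheta(z,\ep))=\R(\theta_0,0,\Xi_0).
\]
Replacing $t$ by $t^l$ turns an arc of order $N$ into an arc of order $lN$ with the same limit. We may therefore take for $N_0$ a common multiple of the integers $N$ over the boxes, and for $\alpha$ the least of the exponents. This proves the first assertion.

Finally, let $\gamma$ be any arc with $\gamma(0)\in\square^*$. Then $\gamma(t)$ stays in one box along some sequence $t\downarrow0$, so $(\gamma(0),\Xi_\gamma)\in\Sc_0$ for that box. The second assertion follows from \eqref{ident} and \eqref{est0}.\hfill$\square$

\section{The limit spectrum}
In this section we prove Theorem \ref{t:spec}. We shall repeatedly use that the $n$-th largest eigenvalue of a non-negative compact operator is a 1-Lipschitz function of the operator.

\medskip
{\it Proof of (i).} Let $I_n$ be the set of $n$-th largest eigenvalues of the operators $R_\gamma$, where $\gamma$ runs over the arcs of order $N_0$. By periodicity in $\theta$ and the previous proof, $I_n$ is a finite union of continuous images of the sets $\Sc_0$, so it is compact. By Theorem \ref{t:hom}(ii), it lies within Hausdorff distance $C\ep^\alpha$ of the interval with endpoints $(1+\lambda_n^\pm(\ep))^{-1}$. Letting $\ep\to0$ and using Proposition \ref{p:set}, we see that $I_n$ is the interval with endpoints $(1+\lambda_n^\pm(0))^{-1}$. Both assertions follow.

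\medskip
{\it Proof of (ii).} Consider the expansions \eqref{rellich} along the line $\theta+t\xi$. They do not depend on the order assigned to the arc. By \eqref{hexplicit}, $V^{(j)}_{\theta,\xi}$ stops changing once $j$ exceeds all the finite exponents $r_i$. The ordered eigenvalues of $K(\theta+t\xi)$ are definable functions of $\theta\in B$, $|\xi|=1$ and small $t>0$. By (S2) the finite exponents are therefore uniformly bounded, and $J<\infty$.

Let $\Sigma_n\subset[0,\infty]$ be the closure of the set of $n$-th eigenvalues of all the operators $A^{(j)}_{\theta,\xi}$ with $j\le J$. Theorem \ref{t:hom}(i) gives $\Sigma_n\subset[\lambda_n^-(0),\lambda_n^+(0)]$. We must prove the reverse inclusion. Taking $\xi=0$ shows that $\Sigma_n$ contains every value $\lambda_n(\theta,0)$, and hence both endpoints.

Fix $\theta$ and $\xi\ne0$, and let $\Pi_j$ be the orthogonal projection onto the span of the vectors $e_i(0)$ with $r_i\ge j$. Replacing $\xi$ by $s\xi$ multiplies $k_i$ by $s^{2r_i}$. By \eqref{Xigamma}, as $s$ runs through $(0,\infty)$, the matrix $\Xi_\gamma$ of the straight arc of order $j$ moves continuously from $\Pi_j$ to $\Pi_{j+1}$.

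On the other hand, apply \eqref{ident} to a constant arc. It shows that the resolvent of $b_{\theta'}$ on $V_{\theta'}$ is $\R(\theta',0,\Pi(\theta'))$, where $\Pi(\theta')$ is the projection onto $\ker K(\theta')$. We have $\Pi(\theta)=\Pi_1$, and $\Pi(\theta+t\xi)\to\Pi_{J+1}$ as $t\to0$ with $t\neq0$. Concatenating the paths for $j=1,\dots,J$, we conclude that $\Sigma_n$ contains the whole interval between
\[
\lambda_n(\theta,0)\qquad\text{and}\qquad\lim_{t\to0,\ t\ne0}\lambda_n(\theta+t\xi,0).
\]
Consequently, if a real number $\lambda$ is not in $\Sigma_n$, the sign of $\lambda_n(\cdot,0)-\lambda$ is locally constant on every line. It is then constant on $\RR^d$, so $\lambda$ does not lie strictly between $\lambda_n^-(0)$ and $\lambda_n^+(0)$.

\medskip
{\it Proof of (iii) and (iv).} Fix $c>0$ and a point of the compact set $B\times[0,\frac12]\times\{0\le\Xi\le I\}$. Choose $c'\in(0,c)$ which is not an eigenvalue of $\R$ at this point. Nearby, the Riesz projection for the eigenvalues above $c'$ is analytic and of finite rank. These eigenvalues are thus the roots of a monic polynomial with analytic coefficients, and the ordered roots are semialgebraic functions of the coefficients. By compactness and \eqref{exact}, the function
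\[
(\theta,\ep)\mapsto\max\{c,\ (1+\lambda_n(\theta,\ep))^{-1}\}
\]
is definable on $\square^*\times(0,\frac12]$. So are its maximum and minimum over $\theta$. Taking $c<(1+\lambda_n^\pm(0))^{-1}$ and applying (S2) proves (iii).

For small $c$ the same argument shows that the sets in (iv) form definable families, and only finitely many of them are non-empty. By (S3) and (S2), for small $\ep$,
\[
\mathcal N_\ep(I)=\sum_{q\le q_0}f_q(\ep^{1/N})(\log\ep)^q ,
\]
where the $f_q$ are meromorphic at the origin. Since $\mathcal N_\ep(I)$ is bounded and non-negative, the leading term gives (iv).\hfill$\square$

\section{Elastic composites}

\subsection{Proof of Theorem \ref{t:el}(i)}
Put $l=0$ for a scalar composite and $l=1$ for an elastic one. On each component of the periodic extension of $Q_1$, a field with zero stiff energy is a constant or a rigid motion, hence a polynomial of degree at most $l$. We must show that every $u_0\in V^{(l+2)}_{\theta,\xi}$ belongs to $V^{(j)}_{\theta,\xi}$ for all $j$.

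Let $u_0,\dots,u_{l+1}$ satisfy \eqref{chain} with $N=l+2$. Then $\sqrt{a_1}\,\nabla$ applied to $e^{\ii(\theta+t\xi)\cdot y}\sum_jt^ju_j(y)$ is $O(t^{l+2})$, locally in $L^2(\RR^d)$. Therefore the coefficient of $t^{l+1}$ in this field, namely
\[
e^{\ii\theta\cdot y}\sum_{j=0}^{l+1}\frac{(\ii\,\xi\cdot y)^{l+1-j}}{(l+1-j)!}\,u_j(y),
\]
is a polynomial of degree at most $l$ on each stiff component. Suppose that a component is invariant under a translation $n\in\ZZ^d$ with $\xi\cdot n\ne0$. Evaluating at $y+sn$, with integers $s\to\infty$, and comparing rates of growth, we find that $u_0=0$ on this component.

On the image in the torus of any other component, $\xi\cdot y$ has a single-valued branch $\phi$. Put $\phi=0$ on the components of the first kind. With a bounded extension operator ${\rm Ext}:H^1(Q_1)\to H$, define the analytic curve
\[
u(t)=u_0+{\rm Ext}\big((e^{-\ii t\phi}-1)u_0|_{Q_1}\big).
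\]
On $Q_1$ we have $\nabla_{\theta+t\xi}u(t)=e^{-\ii t\phi}\nabla_\theta u_0$, so $T_{\theta+t\xi}u(t)=0$ for all $t$. Hence $u_0\in V^{(j)}_{\theta,\xi}$ for all $j$. The formula for $\Sigma$ follows from Theorem \ref{t:spec}(ii) and Section \ref{s:rel}.\hfill$\square$

\subsection{Proof of Theorem \ref{t:el}(ii)}
The stiff phase consists of the periodic translates of a toothed fibre $F$ and a block $Z$:
\[
F=\big(\RR\times(0,\tfrac15)\big)\cup\bigcup_{n\in\ZZ}\big((n+\tfrac15,n+\tfrac25)\times(0,\tfrac45)\big),\qquad Z=(\tfrac25+\tau,\tfrac45)\times(\tfrac25,\tfrac35).
\]
The block is separated from a tooth by the slot $S=(\frac25,\frac25+\tau)\times(\frac25,\frac35)$ of small width $\tau$. Let $e(u)$ be the symmetrised gradient, and fix Lam\'e constants $\Lambda\ge0$ and $\mu>0$. We use the energy density $\Lambda|{\rm tr}\,e(u)|^2+2\mu|e(u)|^2$ for $a_1$ on the stiff phase, and for $a_0$ on its complement. The density $\rho$ is $|F\cap\square|^{-1}$ on $F$, a large number $M$ on $Z$, and a small number $\eta$ elsewhere.

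We identify $u\in H$ with the quasi-periodic field $e^{\ii\theta\cdot y}u$, where $\theta=(\theta_1,\theta_2)\in\square^*$. A field in $V_\theta$ is an arbitrary rigid motion on $Z$. On $F$ it vanishes if $\theta_1\ne0$, and is a constant vector $q=(q_1,q_2)$ if $\theta_1=0$. Let $V'_\theta\subset V_\theta$ be the subspace on which $q_1=0$. Thus $V'_\theta=V_\theta$ when $\theta_1\neq0$.

The form \eqref{orderone} vanishes on $V'_\theta$. Indeed, the symmetric part of $u\otimes\xi$ equals $e((\xi\cdot y)u)$ on $Z$ and $e(q_2y_2\,\xi)$ on $F$, and these fields extend to quasi-periodic correctors. Write $\lambda_n[W]$ for the eigenvalues of $b_\theta$ on a subspace $W$. By the min-max principle,
\begin{equation}\label{sandwich}
\text{the $n$-th eigenvalue of $A^{(1)}_{\theta,\xi}$ lies in }\big[\lambda_n[V_\theta],\ \lambda_n[V'_\theta]\big].
\end{equation}

{\it Upper bounds.} Put $k=\mu/(5\tau)$ and
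\[
\phi(y)=\big(1-\tau^{-1/2}\dist(y,F)\big)_+\ \min\big\{1,\ \tau^{-1}\dist(y,Z+\ZZ e_1)\big\}.
\]
For $\theta_1=0$, the quasi-periodic extension $u^*$ of $\phi\,e_2$ belongs to $V'_\theta$, has $q=e_2$, and vanishes on $Z$. In the slot $\phi$ depends only on $y_1$, and the energy there is $\mu\int_S|\partial_1\phi|^2\le k(1+\sqrt\tau)^2$. Outside the slot, $|\nabla\phi|\le2\tau^{-1}$ on a set of area $O(\tau^{3/2})$ per cell. Off this set, $|\nabla\phi|\le\tau^{-1/2}$, with support of area $O(\tau^{1/2})$. Hence $b_\theta[u^*]\le k+O(\tau^{-1/2})$. We fix $\tau$ so small that $b_\theta[u^*]\le\frac76k$.

Multiplying the rigid motions of $Z$ by a cut-off function gives a three-dimensional space of fields $w\in V'_\theta$. They vanish on $F$ and satisfy $b_\theta[w]\le C\|w\|^2_{L^2(Z)}$, with $C$ independent of $\theta$, $M$ and $\eta$. For $u=su^*+w$ we have $\|u\|_L^2\ge|s|^2+M\|w\|^2_{L^2(Z)}$. By the Cauchy--Schwarz inequality,
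\[
\lambda_3[V'_\theta]\le C/M\quad\text{for all }\theta,\qquad \lambda_4[V'_\theta]\le\tfrac76k+C/M\quad\text{if }\theta_1=0 .
\]

{\it Lower bounds.} If $u\in V_\theta$ vanishes on $Z$, then Korn's inequality gives $\|u\|^2_{L^2(\square)}\le Cb_\theta[u]$. For $\theta_1\ne0$ these fields form a subspace of codimension three, and they also vanish on $F$. Hence
\[
\lambda_4[V_\theta]\ge(C\eta)^{-1}\quad\text{if }\theta_1\neq0 .
\]
For $\theta_1=0$, impose in addition $q_2=0$, which gives a subspace of codimension four. On it,
\[
b_\theta[u]\ge2\mu\int_S|\partial_1u_1|^2\ge2k|q_1|^2,\qquad \|u\|_L^2\le|q_1|^2+C\eta\,b_\theta[u].
\]
Therefore
\[
\lambda_5[V_\theta]\ge\big((2k)^{-1}+C\eta\big)^{-1}\quad\text{if }\theta_1=0 .
\]

Now choose $M$ large and $\eta$ small. By \eqref{sandwich} and these bounds, no operator $A^{(1)}_{\theta,\xi}$ has an eigenvalue in $(\frac43k,\frac53k)$. So this interval is disjoint from the spectrum of every $A^{\rm hom}_\theta$. However, $\lambda_4(0,0)<\frac43k$, while $\lambda_4(\theta,0)>\frac53k$ for $\theta_1\ne0$. By Proposition \ref{p:set}, the interval is contained in $\Sigma$.\hfill$\square$

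\begin{remark}
By Theorems \ref{t:spec}(ii) and \ref{t:el}(i), a dense subset of the missing interval consists of eigenvalues of the operators $A^{(2)}_{\theta,\xi}$. In the original variables the corresponding waves are modulated on the length $\ep^{1/2}$. In mechanical terms this is the length on which the fibres resist bending.
\end{remark}

\section{Systems of arbitrary depth}

\subsection{Proof of Theorem \ref{t:univ}(i)}
Write $\Phi(\theta)=\sum_{l=1}^rc_le^{\ii n_l\cdot\theta}$, where repetitions among the $n_l$ are allowed. We build a stiff network that evaluates $\Phi$.

Choose disjoint closed balls $Z,X,B_1,\dots,B_r,Y_1,\dots,Y_r$ in the interior of $\square$, called \emph{blocks}, and put $Y_0=Z$. A \emph{wire} is a thin tube joining two blocks or translates of blocks. It is labelled by a non-zero real linear combination $\ell(u)$ of the components $u_1,u_2$. We use the following wires, for $l=1,\dots,r$.
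\[
\begin{array}{ll|ll}
\text{ends}&\text{label}&\text{ends}&\text{label}\\ \hline
Z,\ X&u_2&Y_r,\ Z&u_2\\
Z+n_l,\ B_l&u_1&Y_{l-1},\ B_l&u_2\\
X+n_l,\ Y_l&u_1&B_l,\ Y_l&u_2-c_lu_1
\end{array}
\]
We call the wire between $Y_r$ and $Z$ the \emph{last} wire. Since $d=3$, the wires can be chosen so that their images in the torus are embedded, have disjoint closures, and meet the blocks only at their two ends, transversally. The stiff energy density is $|\nabla u|^2$ on the blocks, $|\nabla\ell(u)|^2$ on a wire with label $\ell$, and zero elsewhere. We take $a_0=I$.

Let $H_0$ consist of those $u\in H$ which vanish on the blocks and satisfy $\ell(u)=0$ on each wire. Suppose we are given $H^1$ data for $u$ on the blocks and for $\ell(u)$ on the wires, with matching traces. They are attained by some $u\in H$ that depends linearly and boundedly on the data, as follows. First extend the data on the blocks. For each wire, the remaining scalar discrepancy vanishes on the blocks. Extend it from the Lipschitz set formed by that wire and all the blocks. Then multiply it by a cut-off function that equals one on this wire and zero on the others, and by a fixed vector on which $\ell=1$. Adding these corrections gives $u$. This construction proves \eqref{crit}, so the system is of finite type.

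We again work with quasi-periodic fields. Suppose that $u$ is constant on each block, and that $\ell(u)$ is constant along every wire except the last. Write
\[
u|_Z=z=(z_1,z_2),\qquad u|_X=(z_1+\zeta,z_2).
\]
Then $u_1|_{B_l}=e^{\ii n_l\cdot\theta}z_1$ and $u_1|_{Y_l}=e^{\ii n_l\cdot\theta}(z_1+\zeta)$. Moreover $u_2|_{B_l}=u_2|_{Y_{l-1}}$, and
\[
u_2|_{Y_l}=u_2|_{Y_{l-1}}+c_le^{\ii n_l\cdot\theta}\zeta .
\]
Thus $(z,\zeta)\in\CC^3$ is arbitrary and determines the values on all the blocks, and $u_2|_{Y_r}=z_2+\Phi(\theta)\zeta$.

Fix a smooth function $\chi$ on the last wire, equal to $0$ near $Z$ and to $1$ near $Y_r$. Let $W_\theta$ consist of the fields just described for which $u_2=z_2+\Phi(\theta)\zeta\chi$ on the last wire. By the extension procedure, $W_\theta$ is, as a subspace of $H$, the direct sum of $H_0$ and the range of an injective map $\CC^3\to H$ that is analytic in $\theta$. For some $c_\chi>0$,
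\begin{equation}\label{Wtheta}
\|T_\theta u\|=c_\chi|\Phi(\theta)\zeta|\quad\text{on }W_\theta,\qquad V_\theta=\{u\in W_\theta:\Phi(\theta)\zeta=0\}.
\end{equation}
So $V_\theta/H_0$ has dimension three on $\{\Phi=0\}$. Elsewhere it has dimension two and depends analytically on $\theta$.\hfill$\square$

\subsection{Proof of Theorem \ref{t:univ}(ii)}
We apply the construction to
\[
\Phi(\theta)=(\cos^2\theta_1+2-\cos\theta_2-\cos\theta_3)^k .
\]
In $\square^*$ this function vanishes only at $\pm\theta^*$, where $\theta^*=(\frac\pi2,0,0)$, and it vanishes there to order $2k$. We begin the list of monomials with the four terms $1+e^{\ii\theta_1}-1-e^{\ii\theta_1}$, whose sum is zero. The density is
\[
\rho=\eta+M\frac{{\bf 1}_Z}{|Z|}+\frac{{\bf 1}_X}{|X|}+\varsigma\,\frac{{\bf 1}_{Y_2}}{|Y_2|},
\]
where $M$ is large, $\eta$ is small and $\varsigma\in\{0,1\}$.

Let $\mu_n(\theta)$ be the eigenvalues of $b_\theta$ on $W_\theta$. We apply the min-max principle twice: with a two-dimensional space of fields having $\zeta=0$, and with the subspace $H_0$, on which $\|u\|_L^2\le C\eta\,b_\theta[u]$. This gives
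\begin{equation}\label{sep}
\mu_2(\theta)\le\lambda_2(\theta,0)\le\frac CM,\qquad \mu_4(\theta)\ge\frac1{C\eta},\qquad \lambda_3(\theta,0)\ge\frac1{C\eta}\ \text{ if }\Phi(\theta)\ne0,
\end{equation}
with $C$ independent of $\theta$, $M$ and $\eta$.

{\it Choice of parameters.} We claim that the parameters can be chosen so that $\mu_3$ is analytic near $\theta^*$, and
\begin{equation}\label{slope}
C/M<\mu_3(\theta^*)<(C\eta)^{-1},\qquad \partial_1\mu_3(\theta^*)\ne0 .
\end{equation}
For small $|s|$, the form $b_\theta-s\|\cdot\|^2_{L^2}$ is coercive on $H_0$. Minimising it over the $H_0$-component in $W_\theta$ gives a Hermitian $3\times3$ matrix $\mathcal D(\theta,s)$ in the variables $(z_1,z_2,\zeta)$, analytic in $(\theta,s)$. Let $\mathcal M(\theta)$ be the matrix of the form $\big|u|_X\big|^2+\varsigma\big|u|_{Y_2}\big|^2$ in the same variables. When $\eta\lambda$ is small, $\lambda$ is one of the $\mu_n(\theta)$ if and only if
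\[
\det\big(\mathcal D(\theta,\eta\lambda)-\lambda\mathcal M(\theta)-\lambda M\,{\rm diag}(1,1,0)\big)=0 .
\]
After division of the first two rows by $M$, this equation is analytic in $(\theta,\lambda,\eta,M^{-1})$. At $\eta=M^{-1}=0$ it reduces to
\[
\lambda^2\big(\beta(\theta)-\lambda\mathcal M_{33}(\theta)\big)=0,\qquad \beta(\theta):=\mathcal D_{33}(\theta,0)>0 .
\]
When $z=0$ we have $u|_{Y_2}=(e^{\ii\theta_1}\zeta,(1+e^{\ii\theta_1})\zeta)$, so $\mathcal M_{33}=1+\varsigma(3+2\cos\theta_1)$. Take $\varsigma=0$ if $\partial_1\beta(\theta^*)\ne0$, and $\varsigma=1$ otherwise. In either case the simple root $\beta/\mathcal M_{33}$ has a non-zero $\theta_1$-derivative at $\theta^*$. By the implicit function theorem, this root persists for small $\eta$ and $M^{-1}$, and so does the non-vanishing of its derivative. By \eqref{sep} it is the eigenvalue $\mu_3$. This proves \eqref{slope}, and we now fix the parameters.

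Put $\mu^*=\mu_3(\theta^*)$. Since the coefficients are real, $\mu_3(-\theta^*)=\mu^*$. By \eqref{Wtheta} and \eqref{sep},
\begin{equation}\label{edges}
\lambda_2^+(0)\le C/M<\mu^*=\lambda_3^-(0),\qquad \lambda_3^+(0)\ge(C\eta)^{-1}.
\end{equation}

{\it Arcs of low order.} Let $\gamma$ have order $N<2k$, and let $u\in V_{\gamma(0)}$. Continue $u$ to an analytic curve $u(t)\in W_{\gamma(t)}$, keeping $z$, $\zeta$ and the $H_0$-component fixed. If $\Phi(\gamma(0))\ne0$ then $\zeta=0$, and $T_{\gamma(t)}u(t)=0$. Otherwise $T_{\gamma(t)}u(t)=O(t^{2k})$ by \eqref{Wtheta}. In both cases $u\in V_\gamma$ and $h_\gamma[u]=0$.

The eigenvalues of $A_\gamma$ are therefore just the numbers $\lambda_n(\gamma(0),0)$. By \eqref{sep}, none of them lies in the interval $(\mu^*,(C\eta)^{-1})$. By \eqref{edges}, this interval is contained in $\Sigma$.

{\it Slow convergence.} We test the form of $A_\ep(\theta)$ on the span of the first three eigenfunctions of $b_\theta$ on $W_\theta$. Since $|\zeta|$ is bounded by a multiple of $\|u\|_L$, \eqref{Wtheta} gives
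\[
\lambda_3(\theta,\ep)\le\mu_3(\theta)+C'\ep^{-2}|\Phi(\theta)|^2 .
\]
Take $\theta=\theta^*\pm\ep^{1/k}e_1$, with the sign for which $\mu_3$ decreases. Then $|\Phi(\theta)|^2=O(\ep^4)$. By \eqref{slope}, for some $c>0$ and all small $\ep$,
\[
\lambda_3^-(\ep)\le\mu^*-c\,\ep^{1/k}.
\]
On the other hand $\lambda_3^-(\ep)\to\mu^*$ by Proposition \ref{p:set}, and $(C/M,\mu^*)$ is disjoint from $\Sigma$ by \eqref{edges}. Hence the points $\lambda_\ep=\lambda_3^-(\ep)\in\sigma(A_\ep)$ satisfy $\dist(\lambda_\ep,\Sigma)\ge c\,\ep^{1/k}$ for small $\ep$.\hfill$\square$

\end{document}
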